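# A short proof of asymptotic normality for spatial functional-coefficient M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Tang and Cheng (2014, Theorem 2.1) give a central limit theorem for local linear M-estimators of functional coefficients in a mixing random field. We prove it from one elementary inequality for characteristic functions, which reduces the whole problem to independent observations. The proof uses no blocks, no coupling and no variance computation for dependent sums, and their blocking assumption can be dropped.

The printed statement needs one correction. Under its hypotheses the conclusion holds at every interior point outside an explicit Lebesgue-null set, and we show by example that it can fail on that set.

## 1. Statement

Let $(Y_j,X_j,U_j)\in\mathbb R\times\mathbb R^d\times\mathbb R^k$, $j\in\mathbb Z^N$, be a strictly stationary field, observed on a set $G$ of $n$ sites, with $n\to\infty$. We omit the index for a generic site and write $E_*=E(\,\cdot\mid X,U)$. Constants $C$ do not depend on $n$.

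Let $\rho$ be a convex loss with almost-everywhere derivative $\psi$. Let $\beta:\mathbb R^k\to\mathbb R^d$ be the coefficient function, and put $\varepsilon=Y-X^T\beta(U)$. The estimator $\hat\beta(u_0)$ is the $b_0$-component of a minimiser of

$$\sum_{j\in G}\rho\big(Y_j-X_j^T[b_0+b_1(U_j-u_0)]\big)\,K\Big(\frac{U_j-u_0}{h}\Big),\qquad b_0\in\mathbb R^d,\ b_1\in\mathbb R^{d\times k}.$$

Our standing assumptions are those of [9] at an interior point $u_0$, with the same numbering. Fix $\delta,c_0>0$ and put $\gamma=\delta/(2+\delta)$.

* **A1.** On a neighbourhood of $u_0$, the density $f$ of $U$ is continuous and positive. On the square of that neighbourhood, the densities of $(U_j,U_l)$, $j\ne l$, are uniformly bounded.
* **A2.** $\beta$ is twice continuously differentiable near $u_0$.
* **A3.** $E_*\psi(\varepsilon)=0$ and $E_*|\psi(\varepsilon)|^{2+\delta}\le C$. For some $\phi=\phi(X,U)$ and all $|z|\le c_0$, we have $|E_*\psi(\varepsilon+z)-\phi z|\le Cz^2$.
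* **A4.** For $|z|\le c_0$, we have $\sup_v|\psi(v+z)-\psi(v)|\le C$ and $E_*[\psi(\varepsilon+z)-\psi(\varepsilon)]^2\le C|z|$.
* **A5.** $nh^k\to\infty$ and $nh^{k+4}=O(1)$.
* **A7.** $K\ge0$ is bounded, symmetric and compactly supported, and $\int vv^TK(v)\,dv$ is positive definite.
* **A8.** The strong mixing coefficient between the observations on $S$ and on $S'$ is at most $\min(|S|,|S'|)\,\varphi(\operatorname{dist}(S,S'))$. Here $\varphi\downarrow0$ and, for some $a>(4+\delta)N/(2+\delta)$,
$$m^a\sum_{z\ge m}z^{N-1}\varphi(z)^\gamma\to0\qquad(m\to\infty).$$

As in [9], we also assume throughout that

$$\Phi(u)=E(\phi XX^T\mid U=u),\qquad \Sigma(u)=E(\psi(\varepsilon)^2XX^T\mid U=u)$$

are continuous near $u_0$, and that $\Phi(u_0)$ is positive definite. Write $f_0,\Phi_0,\Sigma_0$ for the values at $u_0$, and set

$$\mu_0=\int K,\qquad \nu_0=\int K^2,\qquad Q(v)=\big(v^T\ddot\beta_r(u_0)v\big)_{r=1}^d,\qquad \zeta=\int KQ .$$

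Theorem 2.1 of [9] asserts that

$$\sqrt{nh^k}\Big(\hat\beta(u_0)-\beta(u_0)-\frac{h^2}{2\mu_0}\zeta\Big)\ \Rightarrow\ \mathcal N\Big(0,\ \frac{\nu_0}{f_0\mu_0^2}\,\Phi_0^{-1}\Sigma_0\Phi_0^{-1}\Big)\tag{1}$$

under the standing assumptions and two more.

* **A6.** $E\|X\|^{4+2\delta}<\infty$ and $\max_{j\in G}\|X_j\|=o_p(\min\{\sqrt{nh^k},h^{-2}\})$.
* **A9.** $G$ is a rectangle with sides $n_r\to\infty$. There are block lengths $\ell_1,\dots,\ell_N$ and a gap $m\to\infty$ with $m/\ell_r\to0$, $\ell_r/n_r\to0$, $\prod_r\ell_r=o(\sqrt{nh^k})$, $n\varphi(m)\to0$ and $mh^{k\gamma/a}>1$.

Call $u_0$ **regular** if

$$E\big[\|X\|^{2+\delta};\ \|U-u_0\|\le x\big]=O(x^k)\qquad(x\downarrow0).$$

**Theorem 1.** *Under the standing assumptions, (1) holds at every regular point $u_0$. Neither A6 nor A9 is needed, and $G$ may have any shape.*

A point is regular whenever $E(\|X\|^{2+\delta}\mid U=u)$ is bounded near it. Moreover, **A6 implies that almost every point is regular**. This is Lebesgue's differentiation theorem applied to the integrable function $f(u)E(\|X\|^{2+\delta}\mid U=u)$.

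So Theorem 1 gives the printed theorem, with no added hypothesis, outside a null set that depends only on $\delta$ and the law of $(X,U)$. No proof can remove this set in general.

**Proposition 2.** *Assume the standing assumptions and A6, but not regularity.*

*(a) If $\psi$ is bounded and $\liminf nh^{5k/2}>0$, then (1) still holds.*

*(b) If either condition in (a) is dropped, (1) can fail, even when A9 holds.*

Part (a) covers the principal cases of [9] with no exceptional points: quantile and Huber losses with $k\le2$ and $h\asymp n^{-1/(k+4)}$.

Sections 3 and 4 contain the whole proof of Theorem 1. Section 5 proves Proposition 2.

## 2. Earlier proofs and what is new

The proof in [9] rests on three lemmas, proved in a separate supplement. They control the remainder of the objective, its conditional mean and the variance of the score. Normality of the score is then obtained by reference to the big-block/small-block argument of Hallin, Lu and Tran [7, Lemma 3.1], which is the source of A9. This description follows the main text of [9]; I have not seen the supplement. I know of no later proof of the theorem.

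The simplest method I know for related spatial results is the Lindeberg method of Dedecker [2]. El Machkouri [4] applied it to density estimation, and El Machkouri, Es-Sebaiy and Ouassou [5] to local linear least squares. It avoids blocks. But even for the bounded summands of [4], it uses Gaussian replacement, second-order Taylor expansions with dependent terms, and two tuned cut-off radii. Here it would replace only the blocking step, leaving the three lemmas to be proved.

**The new step is Lemma 3, which replaces all four dependence arguments at once.** It compares a localised sum with a sum of independent copies of its own terms, not with a Gaussian variable. It therefore transfers laws of large numbers as well as central limit theorems. The weaker hypotheses of Theorem 1, and Proposition 2, are also new to my knowledge.

The ingredients have precedents. The form of Lemma 3 is modelled on Newman's inequality for associated variables [10]. Telescoping characteristic functions is used for dependent sequences by Bardet, Doukhan, Lang and Ragache [1]. Ordering sites by distance is taken from [2, 4]. The final convexity step is that of Pollard [11] and Hjort and Pollard [8], and is also used in [9].

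Besides textbook probability, such as the theorems of Lyapunov and Lévy, we use two standard facts.

* **Davydov's inequality** ([3]; [6, Corollary A.2]). If $x,y$ are measurable for two $\sigma$-fields with strong mixing coefficient $\alpha$, and $p>2$, then $|Exy-Ex\,Ey|\le C\|x\|_p\|y\|_p\,\alpha^{1-2/p}$, with $C$ absolute. The complex case follows by taking real and imaginary parts.
* **The convexity lemma** [11]. If random convex functions on a Euclidean space converge pointwise in probability to a finite deterministic function, they converge uniformly on compact sets in probability.

## 3. Reduction to independent observations

Choose $R$ so that $K$ vanishes outside the ball of radius $R$, and put

$$J=\mathbf 1\{\|U-u_0\|\le Rh\},\qquad \omega_j=\min\{h^{2k},\varphi(\|j\|)\}.$$

By A5, $h\to0$. Hence for large $n$, A1 gives $EJ\le Ch^k$ and $EJ_jJ_l\le Ch^{2k}$ for $j\ne l$.

**Lemma 3.** *Let $\xi_j=g_n(Y_j,X_j,U_j)$ be real and vanish when $J_j=0$. For $p>2$,*

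$$\Big|E\exp\Big(\mathrm i\sum_{j\in G}\xi_j\Big)-\big(Ee^{\mathrm i\xi}\big)^n\Big|\le Cn\|\xi\|_p^2\sum_{j\ne0}\omega_j^{1-2/p}.$$

*Proof.* Write $P_S=\prod_{j\in S}e^{\mathrm i\xi_j}$ and $\eta_j=e^{\mathrm i\xi_j}-1$, so that $|P_S|=1$ and $|\eta_j|\le|\xi_j|$. Let $\operatorname{Cov}(x,y)=Exy-Ex\,Ey$.

Fix a finite set $S$ and a site $l\notin S$. List $S$ in order of nonincreasing distance from $l$, and let $S_j$ be the set of sites listed before $j$. Telescoping gives $P_S=1+\sum_{j\in S}\eta_jP_{S_j}$. Therefore

$$EP_{S\cup\{l\}}-Ee^{\mathrm i\xi}\,EP_S=\operatorname{Cov}(\eta_l,P_S)=\sum_{j\in S}\operatorname{Cov}(\eta_l,\eta_jP_{S_j}).\tag{2}$$

We bound each term in two ways. First, $\eta_jP_{S_j}$ involves only sites at distance at least $\|j-l\|$ from the single site $l$. So A8 and Davydov's inequality give the bound

$$C\|\xi\|_p^2\,\varphi(\|j-l\|)^{1-2/p}.$$

Second, Hölder's inequality gives the bound

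$$E|\xi_l\xi_j|+(E|\xi|)^2\le\|\xi\|_p^2\big[(EJ_lJ_j)^{1-2/p}+(EJ)^{2-2/p}\big]\le C\|\xi\|_p^2\,(h^{2k})^{1-2/p}.$$

Thus (2) has modulus at most $C\|\xi\|_p^2\sum_{j\ne0}\omega_j^{1-2/p}$. Now add the $n$ sites of $G$ one at a time, and use $|Ee^{\mathrm i\xi}|\le1$. ∎

Keeping only the terms $m\le z\le2m$ in A8 gives $m^{a+N}\varphi(2m)^\gamma\to0$. Since $a>N$, it follows that $\sum_{j\ne0}\varphi(\|j\|)^{\gamma/2}<\infty$. By dominated convergence,

$$\sum_{j\ne0}\omega_j^{\gamma/2}\to0.\tag{3}$$

Now let $u_0$ be regular, and put

$$s=(nh^k)^{-1/2},\qquad L=s\|X\|J,\qquad H=(1+|\psi(\varepsilon)|)L.$$

By A3, regularity and Hölder's inequality, $EH^q\le Cs^qh^k$ for $2\le q\le2+\delta$. We use regularity only through the following two consequences.

> **(I)** $nEH^q\to0$ for some $q\in(2,3]$.
>
> **(II)** Let $\xi_j=g_n(Y_j,X_j,U_j)$ be real with $|\xi|\le CH$, and let $c_n$ be constants. If $\sum_G\xi_j-c_n$ has a limit law when the observations are replaced by independent copies, then it has the same limit law for the field.

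For (I), take $q=\min(3,2+\delta)$. Then $nEH^q\le Cs^{q-2}\to0$.

For (II), fix $\lambda\in\mathbb R$ and apply Lemma 3 to $\lambda\xi$ with $p=2+\delta$, so that $1-2/p=\gamma$. We have $n\|\xi\|_p^2\le Ch^{-k\gamma}$ and $\omega_j^\gamma\le h^{k\gamma}\omega_j^{\gamma/2}$. So the two characteristic functions differ at $\lambda$ by at most $C\lambda^2\sum_{j\ne0}\omega_j^{\gamma/2}$, which tends to zero by (3). Lévy's continuity theorem gives (II).

## 4. Proof of Theorem 1

Write $\bar v=(1,v^T)^T$, and set

$$V=\frac{U-u_0}{h},\qquad \kappa=K(V),\qquad Z=s\,\bar V\otimes X,$$

$$e=X^T\big[\beta(U)-\beta(u_0)-\dot\beta(u_0)(U-u_0)\big].$$

By Taylor's theorem, the bracket equals $\frac12h^2(Q(V)+o(1))$ uniformly on $\{J=1\}$. Since $h^2=O(s)$ by A5, we have $\|Z\|+|e|\le CL$ on $\{J=1\}$.

Let $t$ be the vector formed by stacking the columns of $s^{-1}\big(b_0-\beta(u_0),\ h(b_1-\dot\beta(u_0))\big)$. Up to a term free of $t$, the objective is the convex function

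$$F_n(t)=\sum_G\kappa_j\big[\rho(\varepsilon_j+e_j-t^TZ_j)-\rho(\varepsilon_j+e_j)\big]=-t^TW_n+\sum_Gr_j,$$

where

$$W_n=\sum_G\kappa_j\psi(\varepsilon_j)Z_j,\qquad r=\kappa\int_e^{e-t^TZ}[\psi(\varepsilon+z)-\psi(\varepsilon)]\,dz .$$

Taking $z=c_0$ in A3 and A4 shows that $\phi$ is bounded. Conditioning on $U$, substituting $U=u_0+hv$, and using the continuity of $f,\Phi,\Sigma$ gives

$$\begin{aligned}
nE[\kappa^2\psi(\varepsilon)^2ZZ^T]&\to\Gamma:=f_0\Big(\int K^2\bar v\bar v^T\Big)\otimes\Sigma_0,\\
nE[\kappa\phi ZZ^T]&\to A:=f_0\Big(\int K\bar v\bar v^T\Big)\otimes\Phi_0,\\
nE[\kappa\phi eZ]&=B_n+o(1),\qquad B_n:=\frac{h^2f_0}{2s}\int K\,\bar v\otimes(\Phi_0Q)=O(1).
\end{aligned}\tag{4}$$

By A7, the matrix $A$ is positive definite and block diagonal, with first block $f_0\mu_0\Phi_0$.

**Step 1: the score.** Fix $t$. The variable $\xi=\kappa\psi(\varepsilon)t^TZ$ is centred and satisfies $|\xi|\le CH$. By (4) and (I), $nE\xi^2\to t^T\Gamma t$ and $nE|\xi|^q\to0$. For independent copies, Lyapunov's theorem gives the limit $\mathcal N(0,t^T\Gamma t)$. By (II) and the Cramér–Wold device,

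$$W_n\Rightarrow\mathcal N(0,\Gamma).\tag{5}$$

**Step 2: the remainder.** Fix $t$. Choose $c\in(0,1]$ so small that, on $\{J=1,\ L\le c\}$, the range of integration in $r$ lies in $[-c_0,c_0]$. Put

$$r'=r\,\mathbf 1\{L\le c\},\qquad \bar r=\kappa\int_e^{e-t^TZ}\phi z\,dz=\kappa\phi\big[\tfrac12(t^TZ)^2-e\,t^TZ\big].$$

On $\{J=1\}$ the range of integration lies in $[-CL,CL]$. So A4 and the Cauchy–Schwarz inequality give

$$|r'|\le CL,\qquad E_*r'^2\le CL^3\mathbf 1\{L\le c\}\le CL^q,$$

and A3 gives

$$|E_*r'-\bar r|\le CL^3\mathbf 1\{L\le c\}+CL^2\mathbf 1\{L>c\}\le CL^q .$$

By (I) and (4), it follows that

$$nEr'^2\to0,\qquad nEr'=\tfrac12t^TAt-t^TB_n+o(1).$$

For independent copies, Chebyshev's inequality gives $\sum_Gr_j'-nEr'\to0$ in probability. By (II), the same holds for the field. Also,

$$P(r_j\ne r_j'\text{ for some }j\in G)\le nc^{-q}EL^q\to0.$$

Hence, for each fixed $t$,

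$$F_n(t)=\tfrac12t^TAt-t^T(W_n+B_n)+o_p(1).\tag{6}$$

**Step 3: the minimiser.** The convexity lemma, applied to $F_n(t)+t^T(W_n+B_n)$, makes (6) uniform on compact sets. The vector $t_n=A^{-1}(W_n+B_n)$ is bounded in probability. So for each $\tau>0$,

$$F_n(t_n+w)-F_n(t_n)=\tfrac12w^TAw+o_p(1)\quad\text{uniformly on }\|w\|=\tau .$$

With probability tending to one, the left side is positive on this sphere, and then by convexity also outside it. On that event minimisers $\hat t$ exist, and all of them lie within $\tau$ of $t_n$. Thus

$$\hat t=A^{-1}(W_n+B_n)+o_p(1).$$

The first $d$ coordinates of this identity read

$$\frac1s\Big(\hat\beta(u_0)-\beta(u_0)-\frac{h^2}{2\mu_0}\zeta\Big)=\frac{\Phi_0^{-1}}{f_0\mu_0}\;s\sum_G\kappa_j\psi(\varepsilon_j)X_j+o_p(1).\tag{7}$$

By (5), $s\sum_G\kappa_j\psi(\varepsilon_j)X_j\Rightarrow\mathcal N(0,f_0\nu_0\Sigma_0)$. This proves (1). ∎

**Remark.** The proof uses mixing only between one site and a set, and only through $\sum_{j\neq0}\varphi(\|j\|)^{\gamma/2}<\infty$. For $\varphi(x)=O(x^{-\mu})$ it therefore suffices that $\mu>2N(2+\delta)/\delta$. Corollary 2.1 of [9] asks for $\mu>2N(3+\delta)/\delta$ and further bandwidth conditions.

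## 5. The exceptional points: proof of Proposition 2

### Part (a)

We first check (I) and (II) with $L$ in place of $H$. By A6, $E[\|X\|^4J]\to0$. So Hölder's inequality gives

$$nEL^3\le ns^3\big(E[\|X\|^4J]\big)^{3/4}(EJ)^{1/4}=o\big((nh^{5k/2})^{-1/2}\big)=o(1).$$

For $|\xi|\le CL$, apply Lemma 3 with $p=4+2\delta$, so that $1-2/p=\frac12+\frac\gamma2$. Here $n\|\xi\|_p^2\le Cns^2=Ch^{-k}$ and $\omega_j^{1/2}\le h^k$. The bound is again $C\sum_{j\ne0}\omega_j^{\gamma/2}\to0$.

If $\psi$ is bounded, then $H\le CL$, and Section 4 applies unchanged. ∎

Step 2 uses (I) and (II) only for $L$, and the derivation of (7) uses Step 1 only through $W_n=O_p(1)$. So even for unbounded $\psi$,

$$\text{A6},\quad \liminf nh^{5k/2}>0\quad\text{and}\quad W_n=O_p(1)\quad\text{together imply (7).}\tag{8}$$

### Part (b)

In both examples $N=d=k=1$, $G=\{1,\dots,n\}$, $u_0=0$, $\beta\equiv0$ and $K=\mathbf 1_{[-1,1]}$. We take $R=1$, so that $\kappa=J$. The bandwidth is $h=n^{-b}$ with $1/5\le b<1$, and $\psi(z)=z|z|$ for $|z|\le1$.

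Take mutually independent variables: $U_j$ uniform on $[-1,1]$, fair coins $I_j\in\{0,1\}$, and fair signs $\sigma_j,\sigma_j'$.

* If $I_j=0$, put $X_j=1$ and $\varepsilon_j=\sigma_j/2$. At these sites $E_*\psi(\varepsilon+z)=z$ for $|z|\le\frac12$, so $\phi=1$. Also $\psi(\varepsilon)^2=1/16$.
* If $I_j=1$, put $X_j=|U_j|^{-\theta}$, where $0<\theta<\min\{\frac14,\frac{1-b}2\}$. The errors at these sites are specified below.

Note that $X_j$ determines $I_j$ almost surely. Assumptions A1, A2, A5 and A7 are clear. A6 holds whenever $\theta(4+2\delta)<1$, because $\max_GX_j=O_p(n^\theta)$.

In both examples, sets of sites at distance at least 3 will be independent. So A8 holds with $\varphi(x)=e^{3-x}$ and every $a$. Then A9 holds with $m=\lceil n^{(1-b)/8}\rceil$, $\ell_1=m^2$ and $a$ large. In both examples $\psi$ will be nondecreasing and Lipschitz, which gives convexity and A4. It remains to check A3 and the conditions on $\Phi$ and $\Sigma$.

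**Example 1: bounded $\psi$, independent data, any $b\in(2/5,1)$.** Let $\psi(z)=\operatorname{sgn}z$ for $|z|>1$, and let $\varepsilon_j=0$ when $I_j=1$. At these sites A3 holds with $\phi=0$. Hence $\Phi\equiv1/2$ and $\Sigma\equiv1/32$, and (1) would give the limit $\mathcal N(0,1/8)$.

Since $b>2/5$, we can choose $\theta$ in the permitted range with $\theta>(1-b)/(6b)$. Then $sh^{-3\theta}\to\infty$.

Fix $\tau>0$. By A6, with probability tending to one, $J_j|t^TZ_j|\le1$ for all $j\in G$ and all $\|t\|=\tau$. Use convexity at the sites with $I_j=0$. At the other sites in the window, use $\rho(z)-\rho(0)=|z|^3/3$ and $X_j\ge h^{-\theta}$. This gives

$$F_n(t)\ge-t^TW_n+\tfrac13sh^{-3\theta}\cdot s^2\sum_GI_jJ_j|t^T\bar V_j|^3\qquad(\|t\|=\tau).$$

Here $W_n=O_p(1)$, since it is centred with bounded variance. By Chebyshev's inequality and the convexity lemma,

$$s^2\sum_GI_jJ_j|t^T\bar V_j|^3\to\frac14\int_{-1}^1|t^T\bar v|^3\,dv$$

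in probability, uniformly on the circle $\|t\|=\tau$. The limit is bounded away from zero there.

So with probability tending to one, $F_n>0=F_n(0)$ on the circle, and hence $\|\hat t\|<\tau$. Therefore $\sqrt{nh}\,\hat\beta(0)\to0$ in probability, and (1) fails. For $k=1$, this also shows that the exponent $5/2$ in part (a) is sharp.

**Example 2: unbounded $\psi$, with $h=n^{-1/5}$.** Let $\psi(z)=z$ for $|z|>1$, and take $\theta=1/6$ and $\delta=1/2$. Put

$$D_j=\sigma_j'I_jI_{j+1}\mathbf 1\{\tfrac12<U_{j+1}/U_j<2\},$$

and let $\varepsilon_j=2|U_j|^{-1/3}(D_j-D_{j-1})$ when $I_j=1$.

Condition on $I_j=1$ and $U_j=u$. Then $D_j$ and $D_{j-1}$ are independent and symmetric. Each is nonzero with probability $\pi(u)\le3|u|/8$, with equality for $|u|\le\frac12$. So $\varepsilon_j$ is symmetric, is either zero or at least 2 in modulus, and satisfies $E_*|\psi(\varepsilon_j)|^3\le C$. For $|z|\le1$,

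$$E_*\psi(\varepsilon_j+z)=\phi z+(1-\phi)z|z|,\qquad \phi=E_*\mathbf 1\{\varepsilon_j\ne0\}=2\pi(u)-\tfrac32\pi(u)^2 .$$

Thus A3 holds. Near zero, $\Phi(u)=\frac12+\frac12|u|^{-1/3}\phi$ is continuous with $\Phi_0=\frac12$, and $\Sigma(u)=\frac1{32}+\frac32$ is constant.

The score is centred and 2-dependent, so (4) gives $W_n=O_p(1)$. By (8), the expansion (7) holds. Its summands are

$$y_j=J_j\psi(\varepsilon_j)X_j=J_j\big[\tfrac14(1-I_j)\sigma_j+2|U_j|^{-1/2}(D_j-D_{j-1})\big].$$

For small $h$ we have $Ey_0^2=h\Sigma_0$. The independent signs give $Ey_0y_j=0$ for $|j|\ge2$. Scaling $(U_0,U_1)$ by $h$ gives

$$Ey_0y_1=-4E\big[J_0J_1|U_0U_1|^{-1/2}D_0^2\big]=-c_1h$$

for a constant $c_1>0$. Hence $E(s\sum_Gy_j)^2\to\Sigma_0-2c_1<\Sigma_0$.

Since $f_0\nu_0=1$, (1) and (7) would give $s\sum_Gy_j\Rightarrow\mathcal N(0,\Sigma_0)$. This contradicts Fatou's lemma, so (1) fails. ∎

## References

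1. J.-M. Bardet, P. Doukhan, G. Lang and N. Ragache, Dependent Lindeberg central limit theorem and some applications, *ESAIM Probab. Stat.* 12 (2008). arXiv:math/0701872.
2. J. Dedecker, A central limit theorem for stationary random fields, *Probab. Theory Related Fields* 110 (1998), 397–426.
3. Yu. A. Davydov, Convergence of distributions generated by stationary stochastic processes, *Theory Probab. Appl.* 13 (1968), 691–696.
4. M. El Machkouri, Asymptotic normality of the Parzen–Rosenblatt density estimator for strongly mixing random fields, *Stat. Inference Stoch. Process.* 14 (2011). arXiv:1008.1342.
5. M. El Machkouri, K. Es-Sebaiy and I. Ouassou, On local linear regression for strongly mixing random fields, *J. Multivariate Anal.* 156 (2017).
6. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
7. M. Hallin, Z. Lu and L. T. Tran, Local linear spatial regression, *Ann. Statist.* 32 (2004), 2469–2500.
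8. N. L. Hjort and D. Pollard, Asymptotics for minimisers of convex processes, preprint, 1993. arXiv:1107.3806.
9. Z. Lu, Q. Tang and L. Cheng, Estimating spatial quantile regression with functional coefficients: A robust semiparametric framework, *Bernoulli* 20 (2014), 164–189. arXiv:1402.0958.
10. C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980), 119–128.
11. D. Pollard, Asymptotics for least absolute deviation regression estimators, *Econometric Theory* 7 (1991), 186–199.
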